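\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Hyperbolic Mean Curvature Flow:\\
A Short Proof of Local Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local existence and uniqueness theorem
of He, Kong and Liu for the hyperbolic mean curvature flow, for an
arbitrary closed immersed hypersurface and an arbitrary initial
velocity. Regarded as functions of the ambient position, the velocity
and the unit normal satisfy a first-order symmetric hyperbolic system
with polynomial coefficients. The flow is recovered by integrating
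the velocity field, and no gauge has to be fixed. We also compare
this proof with the DeTurck reduction and comment on the stability
of the hyperplane.
\end{abstract}

\section{Introduction}

Evolution equations for hypersurfaces are usually degenerate, because
curvature does not depend on the parametrization. When the equation
prescribes the velocity, as the mean curvature flow does, this is
easily repaired: tangential motion has no influence on the shape and
may be chosen at will. When the equation prescribes the acceleration,
tangential motion produces centrifugal forces and must be kept.

The basic example is the equation proposed by Yau \cite{Y},
\begin{equation}\label{flow}
\frac{\partial^2X}{\partial t^2}=H\vec n,
\end{equation}
for a family of immersed hypersurfaces with mean curvature $H$ and
unit normal $\vec n$. He, Kong and Liu \cite{HKL} named it the
{\it hyperbolic mean curvature flow}. Their main theorem
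\cite[Theorem 2.1]{HKL} asserts that every compact immersed
hypersurface, with any initial velocity, has a unique smooth
evolution for a short time. Their argument, which is also followed by
Mao \cite{M}, adapts DeTurck's trick and couples (\ref{flow}) to an
equation for a family of diffeomorphisms. Other methods have been
developed for related equations. LeFloch and Smoczyk \cite{LS} treat
a flow with purely normal velocity by means of graphs, and Kong, Liu
and Wang \cite{KLW} treat a normal flow of convex curves by means of
the support function. For a membrane equation with tangential motion,
Notz \cite{N} and Shao \cite{S} use the Nash--Moser theorem.

Here we prove the theorem of \cite{HKL} by taking as unknowns a
velocity field $v$ and a normal field $\nu$ on a neighbourhood of the
hypersurface. The acceleration is the tangential divergence of
$-\nu$ times $\nu$, and the normal is turned by the tangential
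gradient of $v$. Since these two operators are adjoint up to sign and
lower-order terms, the resulting system is symmetric as it stands.
The only result on partial differential equations quoted in the proof
is the textbook local existence theorem for symmetric systems on a
torus.

The ingredients have precedents. Evans and Spruck \cite{ES} proved
short-time existence for the mean curvature flow by solving an
equation in a neighbourhood of the hypersurface. Bordemann and Hoppe
\cite{BH} rewrote the relativistic membrane in the Eulerian variables
of a fluid, and a level set form of the normal hyperbolic flow of
curves is used numerically in \cite{Hu}. The normal is an independent
unknown in the numerical method of Kov\'acs, Li and Lubich
\cite{KLL}. Closest to our method are the first-order system for
graphs in \cite[Section 5]{LS} and the symmetric systems with
propagated constraints found by Brenier \cite{B} for the Born--Infeld
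equations and by Duan \cite{Du} for time-like extremal graphs. We are
not aware of an earlier use of the system (\ref{sys}) below.

Section 2 derives the symmetric system and Section 3 deduces the
theorem; these two sections contain the whole proof. Section 4
compares it with the argument of \cite{HKL}. Section 5 explains why
the separate stability statement of \cite{HKL} is not included.

\section{Hyperbolic mean curvature flow}

Throughout Sections 2 and 3, $\M$ is a compact $n$-dimensional
manifold without boundary and all maps are smooth. The indices $i,j$
run from $1$ to $n$, the indices $\alpha,\beta$ run from $1$ to
$n+1$, and repeated indices are summed. Vectors are columns,
$\{e_\alpha\}$ is the standard basis of $\R^{n+1}$, and
$$P(\nu)=I-\nu\nu^T\qquad(\nu\in\R^{n+1}).$$

Consider any family of immersions $X:\M\times[0,T]\to\R^{n+1}$ with a
unit normal $\vec n=(n^\alpha)$ and induced metric
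$g_{ij}=\langle\partial_iX,\partial_jX\rangle$. The components of the
tangential gradient are the time-dependent vector fields
$$\delta_\alpha=g^{ij}\,\partial_jX^\alpha\,\partial_i$$
on $\M$. In terms of them,
\begin{equation}\label{kin}
H=-\delta_\alpha n^\alpha,\qquad
\partial_tn^\alpha=-\langle\vec n,\delta_\alpha X_t\rangle .
\end{equation}
The first formula is the definition
$H=-g^{ij}\langle\partial_i\vec n,\partial_jX\rangle$. The second
holds because $\langle\vec n_t,\vec n\rangle=0$ and
$\langle\vec n_t,\partial_iX\rangle=-\langle\vec
n,\partial_iX_t\rangle$. Introduce the symmetric matrices of order
$2n+2$ and the operator
$$B^\alpha(\nu)=\begin{pmatrix}0&\nu e_\alpha^T\\
e_\alpha\nu^T&0\end{pmatrix},\qquad
L=\partial_t+B^\alpha(\vec n)\,\delta_\alpha .$$
Then (\ref{kin}) says that the pair $W=(X_t,\vec n)$ satisfies
\begin{equation}\label{LW}
LW=(X_{tt}-H\vec n,\;0).
\end{equation}

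The coefficients of $L$ involve the derivatives $\partial_iX$, which
are not functions of $W$. In ambient coordinates this dependence
disappears, since
\begin{equation}\label{proj}
g^{ij}\,\partial_jX^\alpha\,\partial_iX^\beta=P_{\alpha\beta}(\vec n).
\end{equation}
To allow self-intersections, we take as ambient space a manifold
$\Omega$ with a local diffeomorphism $F:\Omega\to\R^{n+1}$. (For an
embedding, one may think of an open subset of $\R^{n+1}$.) Let
$D_\beta$ be the vector field on $\Omega$ with
$dF(D_\beta)=e_\beta$. A {\it lift} of $X$ is a map
$\gamma:\M\times[0,T]\to\Omega$ with $F\circ\gamma=X$. Given a lift
and a function $f$ on $\Omega\times[0,T]$, put
$\bar f(x,t)=f(\gamma(x,t),t)$. By the chain rule and (\ref{proj}),
$$\partial_t\bar f=\overline{f_t}+X_t^\beta\,\overline{D_\beta f},
\qquad
\delta_\alpha\bar f=P_{\alpha\beta}(\vec n)\,\overline{D_\beta f}.$$
Hence every $U:\Omega\times[0,T]\to\R^{2n+2}$ satisfies
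\begin{equation}\label{LU}
L\bar U=\overline{U_t}+A^\beta(W)\,\overline{D_\beta U},\qquad
\text{where}\quad
A^\beta(v,\nu)=v^\beta I+P_{\alpha\beta}(\nu)B^\alpha(\nu).
\end{equation}

This leads us to the system
\begin{equation}\label{sys}
U_t+A^\beta(U)\,D_\beta U=0,\qquad U=(v,\nu).
\end{equation}
The matrices $A^\beta(U)$ are polynomial in $U$ and symmetric for all
$U\in\R^{2n+2}$; no constraint is imposed on $\nu$. If $Dv$ and
$D\nu$ denote the matrices with columns $D_\beta v$ and $D_\beta\nu$,
the system reads
\begin{equation}\label{sys2}
\begin{cases}
v_t+v^\beta D_\beta v=-\operatorname{tr}\big(P(\nu)D\nu\big)\,\nu,\\[1mm]
\nu_t+v^\beta D_\beta\nu=-P(\nu)(Dv)^T\nu.
\end{cases}
\end{equation}

\begin{Lemma}\label{equiv}
Let $U$ solve (\ref{sys}) on $\Omega\times[0,T]$, and let $X$ be a
family of immersions with a unit normal and a lift such that
$W=\bar U$ at $t=0$. Then $X$ solves (\ref{flow}) if and only if
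$W=\bar U$ on $\M\times[0,T]$.
\end{Lemma}

\noindent{\bf Proof.} Put $E=\bar U-W$. By (\ref{LW}), (\ref{LU}) and
(\ref{sys}),
$$LE=\big(A^\beta(W)-A^\beta(\bar U)\big)\overline{D_\beta U}
-(X_{tt}-H\vec n,\;0).$$
So $E=0$ implies (\ref{flow}). Conversely, (\ref{flow}) implies
$|LE|\leqslant C|E|$ on the compact set $\M\times[0,T]$. As
$B^\alpha=B^\alpha(\vec n)$ is symmetric,
$$\partial_t|E|^2+\delta_\alpha\langle E,B^\alpha E\rangle
=2\langle E,LE\rangle+\langle E,(\delta_\alpha B^\alpha)E\rangle
\leqslant C'|E|^2 .$$
Integrate with respect to the measure $d\mu$ of a fixed metric on
$\M$, and use $\int\delta_\alpha f\,d\mu=-\int
f\operatorname{div}\delta_\alpha\,d\mu$. This gives
$$\frac{d}{dt}\int_\M|E|^2d\mu\leqslant C''\int_\M|E|^2d\mu .$$
Since $E$ vanishes at $t=0$, Gronwall's inequality yields $E=0$.
$\quad\blacksquare$

\section{Local existence and uniqueness}

We use the classical existence theorem for symmetric hyperbolic
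systems in the following form; see Taylor
\cite[Chapter 16, \S1]{T}.

\begin{Lemma}\label{classical}
Let $S^1,\dots,S^d$ be smooth maps from $\T^d\times\R^m$ to the real
symmetric $m\times m$ matrices, and let $U_0:\T^d\to\R^m$ be smooth.
Then for some $T>0$ the problem
$$U_t+\sum_{k=1}^dS^k(z,U)\frac{\partial U}{\partial z^k}=0,\qquad
U|_{t=0}=U_0$$
has a smooth solution on $\T^d\times[0,T]$.
\end{Lemma}

\begin{Theorem}\label{main}{\bf (Local existence and uniqueness)}
For every smooth immersion $X_0:\M\to\R^{n+1}$ and every smooth map
$X_1:\M\to\R^{n+1}$, there is $T>0$ such that exactly one smooth
family of immersions $X:\M\times[0,T)\to\R^{n+1}$ satisfies
\begin{equation}\label{ivp}
X_{tt}=H\vec n,\qquad X|_{t=0}=X_0,\qquad X_t|_{t=0}=X_1.
\end{equation}
\end{Theorem}

\noindent{\bf Proof.} Until Step 4 we assume that $X_0$ has a global
unit normal $\vec n_0$.

\medskip
{\bf Step 1. Solving the symmetric system.} For small
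$\varepsilon>0$, the map $F(x,s)=X_0(x)+s\vec n_0(x)$ is a local
diffeomorphism on $\M\times(-2\varepsilon,2\varepsilon)$. Set
$$\Omega=\M\times(-\varepsilon,\varepsilon),\qquad
U_0(x,s)=(X_1(x),\vec n_0(x)).$$
Embed $\M\times(-2\varepsilon,2\varepsilon)$ in a torus $\T^d$, and
extend $U_0$ and the vector fields $D_\beta$ smoothly, in any way,
from the compact set $\M\times[-\varepsilon,\varepsilon]$ to $\T^d$.
Write $D_\beta=c_\beta^k(z)\,\partial/\partial z^k$ and apply Lemma
\ref{classical} with $S^k=c^k_\beta(z)A^\beta(U)$. Because the
$D_\beta$ are tangent to $\Omega$, the solution restricts to a
solution $U=(v,\nu)$ of (\ref{sys}) on $\Omega\times[0,T]$ with
initial value $U_0$.

\medskip
{\bf Step 2. Existence.} Since $\M$ is compact, after decreasing $T$
the ordinary differential equation
\begin{equation}\label{ode}
\gamma_t=v^\beta(\gamma,t)\,D_\beta|_\gamma,\qquad\gamma(x,0)=(x,0)
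\end{equation}
has a smooth solution $\gamma:\M\times[0,T]\to\Omega$. Define
$$X=F\circ\gamma,\qquad N=\bar\nu,\qquad J=\overline{Dv},\qquad
\lambda=\langle N,JN\rangle .$$
Then $X_t=\bar v$, and $X$ has the required initial data.
Differentiating $X_t=\bar v$ in $x^i$, and using the second line of
(\ref{sys2}), we find
$$\partial_t(\partial_iX)=J\,\partial_iX,\qquad
\partial_tN=-J^TN+\lambda N .$$
The first equation is linear, so the vectors $\partial_iX$ stay
linearly independent and each $X(\cdot,t)$ is an immersion. The two
equations give
$$\partial_t\langle N,\partial_iX\rangle
=\lambda\langle N,\partial_iX\rangle,\qquad
\partial_t\big(|N|^2-1\big)=2\lambda\big(|N|^2-1\big).$$
Both quantities vanish at $t=0$, hence for all $t$. Thus $\vec n=N$
is a unit normal of $X$, and $W=(X_t,\vec n)=\bar U$. By Lemma
\ref{equiv}, $X$ solves (\ref{ivp}).

\medskip
{\bf Step 3. Uniqueness.} Let $Y$ be any solution of (\ref{ivp}),
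with the unit normal that continues $\vec n_0$. For a short time $Y$
has a lift $\sigma$, obtained by solving
$$\sigma_t=Y_t^\beta\,D_\beta|_\sigma,\qquad\sigma(x,0)=(x,0).$$
Lemma \ref{equiv} gives $Y_t=v(\sigma,t)$, so $\sigma$ solves
(\ref{ode}). Therefore $\sigma=\gamma$ and $Y=X$ for a short time.
It follows that any two solutions with the same data agree for a
short time. Applying this again at the last time up to which they
agree, we see that they agree as long as both are defined.

\medskip
{\bf Step 4. One-sided immersions.} The vector $H\vec n$ does not
depend on the sign of $\vec n$. The unit normals of $X_0$ form a
compact double cover of $\M$ on which there is a global unit normal,
so the pulled-back problem has a unique solution. By uniqueness this
solution is invariant under the exchange of the two sheets, and it
descends to $\M$. Uniqueness on $\M$ follows by pulling back.
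$\quad\blacksquare$

\section{Relations with the DeTurck reduction}

In \cite[Section 2]{HKL} a solution $\hat X$ of (\ref{flow}) is
composed with diffeomorphisms $y(\cdot,t)$ of $\M$. Let $g$ and
$\Gamma$ be the metric and connection induced by
$X(x,t)=\hat X(y(x,t),t)$, and let $\tilde\Gamma$ be the initial
connection. The equations obtained there are
\begin{equation}\label{det}
\begin{aligned}
y^a_{tt}&=g^{ij}(\Gamma^k_{ij}-\tilde\Gamma^k_{ij})\,\partial_ky^a,\\
X_{tt}&=g^{ij}(\partial_i\partial_jX-\tilde\Gamma^k_{ij}\partial_kX)
+\frac{\partial^2\hat X}{\partial y^a\partial y^b}\,y^a_ty^b_t
+2\frac{\partial^2\hat X}{\partial t\,\partial y^a}\,y^a_t,
\end{aligned}
\end{equation}
and the standard hyperbolic theory is then invoked.

That last step needs a further argument. In an existence proof
$\hat X$ is not given. Once it is eliminated, the last two terms
contain second derivatives of both $X$ and $y$, while $\Gamma$
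contains second derivatives of $X$. Indeed, put $X=(x,0)+\xi$ and
$y=x+\eta$, and linearize (\ref{det}) at the hyperplane at rest. The
result is
$$\xi_{tt}=\Delta\xi,\qquad\eta^k_{tt}=\Delta\xi^k\quad
(1\leqslant k\leqslant n),$$
with characteristic polynomial $\tau^{2n}(\tau^2-|\zeta|^2)^{n+1}$.
For (\ref{flow}) itself the polynomial is
$\tau^{2n}(\tau^2-|\zeta|^2)$. So the degenerate factor $\tau^{2n}$
survives, and (\ref{det}) is not a system of quasilinear wave
equations.

The proof above dispenses with the auxiliary equation for $y$, with
the transformation of Christoffel symbols, and with this further
argument. The system (\ref{sys}) also has multiple characteristics,
but they are harmless because the system is symmetric.

\section{Nonlinear stability}

A separate statement, \cite[Theorem 4.1]{HKL}, asserts that for $n>4$
small perturbations of the hyperplane, in arbitrary directions, have
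global smooth solutions. With solutions understood as families of
immersions, as they are defined in \cite{HKL}, this requires a
restriction on the initial velocity.

\begin{Proposition}
Let $w\in C_c^\infty(\R^n,\R^n)$ satisfy $w(x)=-x$ near $0$. For no
$\varepsilon>0$ is there a smooth family of immersions on
$\R^n\times[0,\infty)$ that solves (\ref{flow}) with initial position
$(x,0)$ and initial velocity $\varepsilon(w(x),0)$.
\end{Proposition}

\noindent{\bf Proof.} Put $X=(x+\varepsilon tw(x),0)$. There is a
first time $T_*\in(0,1/\varepsilon]$ at which $X$ fails to be an
immersion. Suppose that $Y$ is a global solution. Since
$H\vec n=\Delta_{g(Y)}Y$, its last component $u$ solves the linear
wave equation $u_{tt}=\Delta_{g(Y)}u$ with zero data.

Fix $T'<T_*$, choose $c>0$ with $(g^{ij}(X))<c^2I$ for
$t\leqslant T'$, and for $R>cT'$ let
$$K=\{(x,t):|x|+ct\leqslant R,\ 0\leqslant t\leqslant T'\}.$$
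Assume that $Y=X$ in $K$ up to a time $t_0\in[0,T')$. By continuity,
$(g^{ij}(Y))<c^2I$ in $K$ up to some time $t_1>t_0$. In that part of
$K$, finite propagation speed gives $u=0$, hence $H=0$, hence
$Y_{tt}=0$ and $Y=X$. Consequently $Y=X$ throughout $K$. Letting
$R\to\infty$ and then $T'\to T_*$, we get
$Y(\cdot,T_*)=X(\cdot,T_*)$, which is not an immersion.
$\quad\blacksquare$

\begin{thebibliography}{99}

\bibitem{BH} M. Bordemann and J. Hoppe, The dynamics of relativistic
membranes I: Reduction to 2-dimensional fluid dynamics,
arXiv:hep-th/9307036.

\bibitem{B} Y. Brenier, Hydrodynamic structure of the augmented
Born--Infeld equations, Arch. Ration. Mech. Anal. 172 (2004), 65--91.

\bibitem{Du} X. Duan, Hyperbolicity of the time-like extremal
surfaces in Minkowski spaces, arXiv:1706.04768.

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean
curvature. II, Trans. Amer. Math. Soc. 330 (1992), 321--332.

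\bibitem{HKL} C.-L. He, D.-X. Kong and K. Liu, Hyperbolic mean
curvature flow, J. Differential Equations 246 (2009), 373--390;
arXiv:1004.2754.

\bibitem{Hu} S. Hu, C. He, J. Zhang, D. Kong and S. Huang, Active
contour models driven by hyperbolic mean curvature flow for image
segmentation, arXiv:2506.06712.

\bibitem{KLW} D.-X. Kong, K. Liu and Z.-G. Wang, Hyperbolic mean
curvature flow: Evolution of plane curves, arXiv:0803.0408.

\bibitem{KLL} B. Kov\'acs, B. Li and C. Lubich, A convergent evolving
finite element algorithm for mean curvature flow of closed surfaces,
Numer. Math. 143 (2019), 797--853.

\bibitem{LS} P. G. LeFloch and K. Smoczyk, The hyperbolic mean
curvature flow, J. Math. Pures Appl. 90 (2008), 591--614;
arXiv:0712.0091.

\bibitem{M} J. Mao, Forced hyperbolic mean curvature flow, Kodai
Math. J. 35 (2012), 500--522.

\bibitem{N} T. Notz, Closed hypersurfaces driven by mean curvature
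and inner pressure, Comm. Pure Appl. Math. 66 (2013), 790--819.

\bibitem{S} C. Shao, Long time behavior of a quasilinear hyperbolic
system modelling elastic membranes, arXiv:2010.10663.

\bibitem{T} M. E. Taylor, Partial Differential Equations III:
Nonlinear Equations, 2nd ed., Applied Mathematical Sciences 117,
Springer, New York, 2011.

\bibitem{Y} S.-T. Yau, Review of geometry and analysis, Asian J.
Math. 4 (2000), 235--278.

\end{thebibliography}
\end{document}
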